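\documentclass[prb,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ew}{\mathsf{E}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\gr}{\gamma_{\rm r}}
\newcommand{\grc}{\gamma_{\rm rc}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Fractional Reaction-Diffusion Equation in a Medium of Frozen Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radiation boundary condition for sub-diffusion is known from continuous
time random walks, in which the trap energy is drawn anew at every step. Here
it is derived rigorously for a three-dimensional medium in which every site
keeps its energy. For almost every sample the density outside a smooth,
strictly convex reactant converges to the solution of a fractional
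reaction-diffusion equation. Repeated returns to the same trap multiply the
ratio of reactivity to diffusion constant by a factor smaller than one. This
factor is given by half-space lattice Green functions, and it depends on the
orientation of the surface even in the continuum limit. The geminate
recombination probability is self-averaging and lies strictly below the value
of Seki, Wojcik and Tachiya [J. Chem. Phys. {\bf 119}, 2165 (2003)]. Its
sample-to-sample fluctuations are asymptotically Gaussian, of the order of the
square root of the lattice spacing, and their variance is calculated.
\end{abstract}
\maketitle

\section{Introduction}

Transport in a disordered solid is often dispersive: the mean square
displacement grows as $t^\alpha$ with $0<\alpha<1$. A common cause is an
exponential distribution of trap energies. The usual description is the
continuous time random walk (CTRW), which replaces the traps by independent
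waiting times with an algebraic tail and leads to the fractional diffusion
equation \cite{Hughes}.

To treat a reaction one also needs a boundary condition at the encounter
distance. Sung et al.\ \cite{Sung} used a sink without memory. Seki, Wojcik and
Tachiya \cite{SWT} started from a CTRW and found that the sink carries the same
memory kernel as the diffusion term. For a sphere of radius $R$ and an initial
distance $r_0$ they obtained the recombination probability
\begin{equation}
\kappa_{\rm CTRW}=\frac{R}{r_0}\,\frac{1}{1+4\pi RD_\alpha/k_\alpha},
\label{swt}
\end{equation}
where $D_\alpha$ and $k_\alpha$ are the generalized diffusion constant and
intrinsic rate. This theory has been extended to reversible binding
\cite{Lomholt}, interacting pairs \cite{Shushin}, bounded domains
\cite{Grebenkov} and encounter-based reaction mechanisms \cite{Bressloff}. All
these works start from the CTRW or from the fractional equation itself.

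In a solid, however, the energies are frozen, and a particle which comes back
to a deep trap finds it as deep as before. This is the quenched trap model
\cite{Bouchaud}. In the absence of reaction and boundaries, Ben Arous and
\v{C}ern\'y \cite{BC} proved that it obeys fractional kinetics for almost every
sample in two or more dimensions, and Chiarini, Floreani and Sau \cite{CFS}
treated many particles with exclusion. Bulk reactions among frozen traps have
been studied in a mean field approximation \cite{Sokolov}. These results do not
determine the boundary condition. At the surface the reaction is carried by
rare deep traps, and the number of returns to such a trap depends on the atomic
shape of the wall next to it. We know of no earlier derivation of the boundary
condition for frozen traps.

In this paper the renewal assumption is removed. We prove that the density in
a single sample converges to the solution of a fractional reaction-diffusion
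equation and we find its coefficients [Eqs.~(\ref{theta}) and
(\ref{frd})--(\ref{main})]. The memory in the reaction term survives, but
Eq.~(\ref{swt}) does not [Eq.~(\ref{sandwich})]. We also prove a central limit
theorem for the differences between samples [Eq.~(\ref{clt})], and bounds which
hold at every lattice spacing [Eq.~(\ref{finite})].

Several ideas are borrowed. The removal of one scatterer at a time goes back to
multiple scattering theory \cite{Foldy}. The effective potential
(\ref{mdef}), with the free lattice Green function, appears in the work of
Mountford and Mourrat on Lyapunov exponents \cite{MM}. That many small
absorbers act through their capacities is known from Berg and Purcell \cite{BP}
and Cioranescu and Murat \cite{CM}, and Gaussian fluctuations for random
absorbers in the bulk were found by Figari, Orlandi and Teta \cite{FOT}.
Capacities averaged over the position of a surface relative to a periodic array
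occur in thin obstacle problems \cite{LSY}.

\section{Fractional reaction-diffusion equation}

\subsection{Model}

The immobile reactant is a compact convex body $K\subset\mathbb{R}^3$ whose
surface $\Sigma$ is $C^\infty$ and contains no line segment. Its exterior is
$\Omega$, and $\vn(\vp)$ is the unit normal at $\vp\in\Sigma$ pointing into
$\Omega$. The lattice spacing is $b=1/N$ in a fixed unit of length, and the
mobile particle lives on $\Lambda=\{x\in\Zl^3: bx\in\Omega\}$. Near the surface
we write $by=\vp_y+bh_y\vn(\vp_y)$. The reaction zone is
$Z=\{y\in\Lambda:0<h_y\le w\}$, with a fixed width $w>0$ in lattice units.

The sites carry independent, identically distributed numbers $\tau_x\ge1$ with
\begin{equation}
\mathbb{P}(\tau_x>u)\sim u^{-\alpha}\quad(u\to\infty),\qquad 0<\alpha<1 .
\label{tail}
\end{equation}
An exponential distribution of energies of mean $k_BT_c$ gives
Eq.~(\ref{tail}) with $\tau_x=\exp(E_x/k_BT)$ and $\alpha=T/T_c$. The $\tau_x$
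are drawn once. The particle is released from $x$ at the rate
$\gamma_x=\gr/\tau_x$ and attempts a jump in one of the six directions, chosen
uniformly. If the target is not in $\Lambda$, it stays in the same trap. While
in $Z$ it reacts at the rate $\grc$. Its position is $x(t)$, the reaction time
is $\zeta$, and it starts at $x_0=\lfloor\vr_0/b\rfloor$ for a fixed
$\vr_0\in\Omega$. The symbols $\Pw$ and $\Ew$ refer to the motion in a given
sample, and $\E$ is the average over samples.

As in Ref.~\onlinecite{SWT}, we let $b\to0$ at fixed positive values of
\begin{equation}
D_\alpha=\frac{b^2\gr^\alpha}{6c_\alpha},\qquad
\lambda_\alpha=wb\grc^\alpha,\qquad\text{where }
c_\alpha=\frac{\pi\alpha}{\sin\pi\alpha}.
\label{scaling}
\end{equation}
For a sphere we put $k_\alpha=4\pi R^2\lambda_\alpha$. With $w=1/2$ these are
the coefficients of Ref.~\onlinecite{SWT}, except that the mean square step per
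Cartesian component is here $b^2/3$ instead of $b^2$. Below, $c$ and $C$ denote
positive constants independent of $b$ and of the sites, and $b$ is small unless
stated otherwise.

Let $Y$ be the continuous time walk generated by
\[
Lf(x)=\frac16\sum_{y\in\Lambda,\ |y-x|=1}[f(y)-f(x)] .
\]
For a potential $W\ge0$, the Green function of $W-L$ is
\[
G_W(x,y)=\Ew_x\int_0^\infty e^{-\int_0^tW(Y_{t'})dt'}\,\one\{Y_t=y\}\,dt .
\]
It is symmetric and decreases with $W$. Moreover $G_WW\le1$, since this is a
killing probability. For $W=0$ we write $G$, and we put $g_x=G(x,x)$. This is
the mean number of releases from $x$ of a particle started there, in the
absence of reaction.

The particle follows the path of $Y$, with its clock advancing at the rate
$1/\gamma_x$. Fix the Laplace variable $s\ge0$ and put
\[
V_x=\tau_x\,[s+\grc\one_Z(x)]/\gr .
\]
The time change gives
\begin{align}
\Ew[e^{-s\zeta};\zeta<\infty]&=G_V(VF)(x_0),\qquad
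F=\frac{\grc}{s+\grc}\one_Z, \label{lap1}\\
\int_0^\infty e^{-st}\,\Ew[\gamma_{x(t)}J(x(t));t<\zeta]\,dt&=G_VJ(x_0)
\label{lap2}
\end{align}
for any finitely supported $J$. We therefore have to study the random Green
function $G_V$.

\subsection{The lattice near the surface}

We first collect estimates which do not involve the disorder. Write $\nabla f$
for the difference of $f$ along a bond with both ends in $\Lambda$. On every
coordinate line through $x\in\Lambda$, one of the two half-lines avoids $K$, by
convexity. For finitely supported $f$ it follows that $|f(x)|\le\omega_i(x)$,
where $\omega_i(x)$ is the sum of $|\nabla f|$ on the $i$th line through $x$.
The Loomis--Whitney inequality then gives
\[
\sum_x|f|^{3/2}\le\sum_{x\in\Zl^3}(\omega_1\omega_2\omega_3)^{1/2}
\le\Big(\sum_{\rm bonds}|\nabla f|\Big)^{3/2}.
\]
By the theorems of Varopoulos and of Hebisch and Saloff-Coste
\cite{Woess}, this isoperimetric inequality implies, for the symmetric
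transition matrix $P=1+L$,
\begin{equation}
P^k(x,y)\le C(k+1)^{-3/2}\exp[-c|x-y|^2/(k+1)] .
\label{gauss}
\end{equation}
The constants are the same for every convex obstacle, including a half-space
and the empty set. For a constant potential $\epsilon^2$ with
$0\le\epsilon\le1$ we sum $(1+\epsilon^2)^{-k-1}P^k$ over $k$ and obtain
\begin{equation}
G_{\epsilon^2}(x,y)\le C\,\frac{e^{-c\epsilon|x-y|}}{1+|x-y|},
\qquad 1\le g_x\le C .
\label{green}
\end{equation}
The return probabilities up to step $\ell$ involve only the sites within
distance $\ell$ of $x$. If two convex obstacles leave the same sites free
within that distance, Eq.~(\ref{gauss}) shows that their values $g_x$ and
$g_x'$ satisfy
\begin{equation}
|g_x-g_x'|\le C\ell^{-1/2}. \label{local}
\end{equation}
Far from $K$, therefore, $g_x$ approaches the free value $g_0=1.516386\ldots$
\cite{Hughes}.

We shall also use the maximum principle: if $(W-L)f\le0$ and
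$\limsup_{|x|\to\infty}f\le0$, then $f\le0$. Indeed, a positive maximum would
be attained on a finite set. Every component of $\Lambda$ is infinite, so some
site of this set has a neighbor outside it, and at that site $(W-L)f>0$.

To each $y\in Z$ assign one of the six lattice directions $e$ with
$e\cdot\vn(\vp_y)\ge1/\sqrt3$. The distance from $K$ is convex, so it grows by
at least $b/\sqrt3$ per step along the ray $y+je$, $j\ge0$. Hence a lattice
line contains a bounded number of sites of $Z$ whose assigned direction lies
along it. A ball of radius $\ell\ge1$ thus contains at most $C\ell^2$ sites of
$Z$, and $|Z|\le Cb^{-2}$. Summing over dyadic shells gives
\begin{equation}
\sum_{y\in Z}\frac{1}{1+|x-y|}\le\frac{C}{b(1+b|x|)},\qquad
\sum_{y\in Z}\frac{1}{(1+|x-y|)^2}\le C\ln\frac1b .
\label{zonesum}
\end{equation}
On the first $k=\lceil\eta/b\rceil$ steps of the ray we have
$f(y)^2\le(2/k)\sum f^2+2k\sum|\nabla f|^2$. Each site or bond belongs to a
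bounded number of rays. For $b\le\eta\le1/4$ this yields the trace inequality
\begin{equation}
b^2\sum_Zf^2\le\frac{C}{\eta}\,b^3{\sum}'f^2+C\eta\,b{\sum}'|\nabla f|^2 ,
\label{trace}
\end{equation}
where the primes restrict the sums to macroscopic distance at most $1$ from
$K$.

Next we find how the values $g_y$ are distributed in the zone. For a unit
vector $\vn$ and $h>0$, let $g(\vn,h)$ be the value of $G(0,0)$ for the walk on
the half-space $\{z\in\Zl^3:\vn\cdot z+h>0\}$. Take smooth functions $\Phi$ on
$\Sigma$ and $\chi$ on $\mathbb{R}$, the latter of compact support. We apply
Poisson summation to $f(y)=\Phi(\vp_y)\chi(h_y)$, $y\in\mathbb{R}^3$. The
derivatives of $f$ are bounded uniformly in $b$, and its support has volume
$O(b^{-2})$. Hence $b^2|\hat f(k)|\le C(1+|k|)^{-4}$, which is summable over
$k\in\Zl^3$. In normal coordinates,
\[
b^2\hat f(k)=\int_\Sigma\Phi(\vp)\,\hat\chi(k\cdot\vn(\vp))\,
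e^{-2\pi ik\cdot\vp/b}\,dA+O(b).
\]
For $k\ne0$ the function $k\cdot\vp$ has only two critical points on $\Sigma$,
so it maps $dA$ to an absolutely continuous measure. The integral then tends to
zero by the Riemann--Lebesgue lemma. Only $k=0$ survives, which means that the
points $(\vp_y,h_y)$, each with weight $b^2$, become distributed as $dA\,dh$.

Suppose now that $(\vp_y,h_y)\to(\vp,h)$ and that
$\vn(\vp)\cdot z+h\ne0$ for all $z\in\Zl^3$. The latter condition excludes only
a null set. Since $h_{y+z}=h_y+\vn(\vp_y)\cdot z+O(b|z|^2)$, the free sites in
any fixed ball around $y$ eventually coincide with those of the half-space.
Equation (\ref{local}) gives $g_y\to g(\vn(\vp),h)$. By the continuous mapping
theorem we conclude that, for every continuous $\Psi$,
\begin{equation}
b^2\sum_{y\in Z}\Psi(\vp_y,g_y)\longrightarrow
\int_\Sigma dA\int_0^wdh\,\Psi\big(\vp,g(\vn(\vp),h)\big).
\label{equi}
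\end{equation}

\subsection{Elimination of the disorder}

Define
\begin{equation}
\xi_x=\frac{V_x}{1+g_xV_x}\le1,\qquad m_x=\E\,\xi_x .
\label{mdef}
\end{equation}
Equation (\ref{tail}) and dominated convergence give, as $\epsilon\to0$ and
uniformly for $1\le g\le C$,
\begin{equation}
\E\frac{\epsilon\tau}{1+g\epsilon\tau}\sim c_\alpha g^{\alpha-1}\epsilon^\alpha,
\qquad
\E\Big(\frac{\epsilon\tau}{1+g\epsilon\tau}\Big)^2
\sim(1-\alpha)c_\alpha g^{\alpha-2}\epsilon^\alpha .
\label{moments}
\end{equation}
In the limit (\ref{scaling}) we therefore have, uniformly in $x$,
\begin{equation}
m_x=[1+o(1)]\,\frac{g_x^{\alpha-1}}{6D_\alpha}\times
\begin{cases}b^2s^\alpha,&x\notin Z,\\ b\lambda_\alpha/w,&x\in Z.\end{cases}
\label{masym}
\end{equation}

We shall compare
\[
v=G_V(VF+J)\qquad\text{with}\qquad u=G_m(mF+J).
\]
Here $F$ and $J$ are any deterministic, finitely supported functions such that
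$|F|\le M$ and $G|J|\le M$ at all sites with $m_x>0$. Both $v$ and $u$ tend to
zero at infinity, uniformly in the sample. Indeed, their $F$ parts are at most
$M$ times the probability that $Y$ hits the support of $F$. The small parameter
will be
\[
\delta=b\ln(1/b).
\]

A superscript $y$ means that $V_y$ is replaced by zero. Thus $G^y$ and $v^y$
are independent of $\tau_y$, and $1\le G^y(y,y)\le g_y$. The resolvent identity
for this change at one site gives
\begin{align}
G^y(x,y)&=[1+G^y(y,y)V_y]\,G_V(x,y), \label{rank1}\\
v(x)-v^y(x)&=G^y(x,y)\,q_y,\qquad
q_y\equiv V_y[F(y)-v(y)]=\tilde\xi_y\,[F(y)-v^y(y)], \label{rank2}
\end{align}
where $\tilde\xi_y=V_y/[1+G^y(y,y)V_y]\le1$. Directly from the definitions,
\begin{equation}
\xi_y\le\tilde\xi_y\le C\xi_y,\qquad
\tilde\xi_y-\xi_y\le\xi_y\,[g_y-G^y(y,y)] .
\label{xis}
\end{equation}
Also $|F(y)-v^y(y)|\le3M$ whenever $m_y>0$.

We begin with the decay of $G^y$. By Eq.~(\ref{rank1}),
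$V_yG_V(y,x)=\tilde\xi_yG^y(y,x)\ge\xi_yG^y(y,x)$. The last two factors are
independent and $G^y\ge G_V$, so that
$\E[V_yG_V(y,x)]\ge m_y\E G_V(y,x)$. Averaging the equation for $G_V$ gives
$(m-L)\E G_V(\cdot,x)\le\one_{\{x\}}$, and the maximum principle yields
\[
\E G_V\le G_m .
\]
Equation (\ref{rank1}) also gives $G_V(x,y)\ge G^y(x,y)/(1+CV_y)$. Since
$\E(1+CV_y)^{-1}\ge1/2$ for small $b$, we obtain
$\E G^y(x,y)\le2G_m(x,y)$. For $s>0$ we have $m\ge cb^2$, so that
Eq.~(\ref{green}) applies with $\epsilon$ proportional to $b$. Together with
$G^y\le G$ this gives
\begin{equation}
\big[\E G^y(x,y)^4\big]^{1/4}\le CH(x,y),\qquad
H(x,y)=\frac{e^{-cb|x-y|}}{1+|x-y|}.
\label{decay}
\end{equation}
For $s=0$ the exponential is omitted from $H$, but then $m$ vanishes outside
$Z$. In both cases Eqs.~(\ref{zonesum}) and (\ref{masym}) give
\begin{equation}
\sum_y\frac{m_yH(x,y)}{1+|x-y|}\le C\delta .
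\label{small}
\end{equation}
The zone contributes $O(\delta)$ to this sum, and the other sites $O(b)$.

We can now show that the other traps hardly affect the returns to a given
trap. The resolvent identity reads
\[
g_x-G^x(x,x)=\sum_{y\ne x}G(x,y)V_yG^x(y,x).
\]
Using Eq.~(\ref{rank1}) first at $x$ and then at $y$, we find
\[
\frac{V_yG^x(y,x)}{1+CV_x}\le V_yG_V(y,x)\le C\xi_yG^y(y,x).
\]
The average factorizes on the left and on the right. Hence
$\E[V_yG^x(y,x)]\le Cm_yH(x,y)$, and Eq.~(\ref{small}) gives
\begin{equation}
\E[g_x-G^x(x,x)]\le C\delta .
\label{returns}
\end{equation}

Consider next the mean of $v$, which satisfies $-L\,\E v=\E q+J$. From
Eqs.~(\ref{rank2}), (\ref{xis}) and (\ref{returns}),
\[
\big|\E q_y-m_y[F(y)-\E v^y(y)]\big|\le CM\delta\,m_y .
\]
For $m_y>0$, Eq.~(\ref{rank2}) also gives
$|\E v^y(y)-\E v(y)|\le CMm_y\le CM\delta$. Thus
$|(m-L)(\E v-u)|\le CM\delta\,m$. The maximum principle, applied to
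$\pm(\E v-u)-CM\delta$, yields
\begin{equation}
\sup_x|\E v(x)-u(x)|\le CM\delta .
\label{mean}
\end{equation}

Finally we bound the fluctuations. Enumerate the sites and reveal the $\tau_y$
one at a time. This writes $v(x)-\E v(x)$ as a sum of martingale differences
$d_y$. By Eq.~(\ref{rank2}),
$|v(x)-v^y(x)|\le CM\xi_yG^y(x,y)$, and therefore
\[
|d_y|\le CM(\xi_y+m_y)B_y .
\]
Here $B_y$ is the conditional mean of $G^y(x,y)$ given the traps preceding $y$.
It obeys the bound (\ref{decay}) by Jensen's inequality. Since
$\E(\xi_y+m_y)^k\le Cm_y$ for $k=2$ and $4$, we obtain
\begin{equation}
\Var v(x)\le CM^2\sum_ym_yH(x,y)^2\le CM^2\delta\qquad\text{for all }x .
\label{var}
\end{equation}
The Burkholder--Rosenthal inequality \cite{Hall} bounds
$\E(\sum d_y)^4$ by a constant times
$\E(\sum\E[d_y^2\,|\,{\rm past}])^2+\sum\E d_y^4$. Minkowski's inequality bounds
the first term by $CM^4\delta^2$. The second is at most
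$CM^4\sum_ym_yH(x,y)^4$. For $x=x_0$ this is $O(M^4b^2)$, because $x_0$ is at
lattice distance at least $c/b$ from $Z$. Together with Eq.~(\ref{mean}),
\[
\E|v(x_0)-u(x_0)|^4\le CM^4\delta^2 .
\]
The right-hand side is summable over $b=1/N$ when $M$ is bounded. By the
Borel--Cantelli lemma,
\begin{equation}
v(x_0)-u(x_0)\longrightarrow0\qquad\text{for almost every sample.}
\label{as}
\end{equation}

\subsection{Continuum limit}

The remaining problem is deterministic. Put
\begin{equation}
\theta(\vn)=\frac1w\int_0^wg(\vn,h)^{\alpha-1}dh,\qquad
D_\alpha^*=g_0^{1-\alpha}D_\alpha,\qquad
\beta(\vp)=\frac{\lambda_\alpha}{D_\alpha}\,\theta(\vn(\vp)),
\label{theta}
\end{equation}
and $\mu=s^\alpha/D_\alpha^*$. For all but countably many $h$,
Eq.~(\ref{local}) shows that $g(\vn',h)\to g(\vn,h)$ as $\vn'\to\vn$. Hence
$\theta$ is continuous. Let $\cG_\mu$ be the Green function of $\mu-\nabla^2$
in $\Omega$ with the boundary condition $\partial_nU=\beta U$ and decay at
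infinity. We consider two cases:
\begin{enumerate}
\item[(i)] $F$ is given by Eq.~(\ref{lap1}) and $J=0$;
\item[(ii)] $F=0$ and $J(x)=b^2\varphi(bx)/6$, where $\varphi$ is continuous
with compact support in $\Omega$.
\end{enumerate}
In both cases $M$ is bounded, and Eqs.~(\ref{green}) and (\ref{zonesum}) give
$|u(x)|\le C/(1+b|x|)$.

Outside $Z$ we have $|Lu|\le Cb^2$. The standard interior difference estimate
\cite{LL} states that, if $|u|\le C$ and $|Lu|\le Cb^2$ in a free ball of
radius $c/b$, then $|\nabla u|\le C'b$ in the ball of half the radius. Along a
subsequence, therefore, $u(\lfloor\vr/b\rfloor)$ converges to a function
$U(\vr)$, locally uniformly in $\Omega$.

To control $u$ up to the surface, take a smooth macroscopic cutoff $\chi$ and
multiply $(m-L)u=mF+J$ by $\chi^2u$. We use the identity
\[
-6\sum_x\chi^2u\,Lu=\sum_{{\rm bonds}\ xy}
\big[|\nabla(\chi u)|^2-u(x)u(y)|\nabla\chi|^2\big]
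\]
and the bound $\sum(m|F|+|J|)\le C/b$. They show that $b\sum|\nabla u|^2\le C$
on every bounded macroscopic region. Consequently $U$ belongs to $H^1$ on
bounded parts of $\Omega$. The difference quotients of $u$, extended by zero on
the missing bonds, converge weakly in $L^2_{\rm loc}$ to
$\one_\Omega\nabla U$.

Choose uniformly bounded smooth functions $\Phi_j$ which converge to $U$ in
$H^1$ within distance $2$ of $K$. They then converge also in $L^2(\Sigma)$.
Apply Eq.~(\ref{trace}) to $u-\Phi_j$, and let first $b\to0$, then
$j\to\infty$, and then $\eta\to0$. The result is
\begin{equation}
\lim_{j\to\infty}\limsup_{b\to0}\ b^2\sum_{y\in Z}|u(y)-\Phi_j(by)|^2=0 .
\label{traceconv}
\end{equation}
It follows that factors $u(y)$ may be inserted in Eq.~(\ref{equi}), and that
they become $U(\vp)$ in the limit.

Now multiply the equation for $u$ by $6b\,\Phi(bx)$, with
$\Phi\in C_c^\infty(\mathbb{R}^3)$, and sum over $x$. Outside $Z$ the quantity
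$6m_x/b^2$ is bounded and tends to $\mu$ locally uniformly in $\Omega$. On $Z$
we use Eqs.~(\ref{equi}), (\ref{masym}) and (\ref{traceconv}). This gives
\[
\int_\Omega(\nabla U\cdot\nabla\Phi+\mu U\Phi)\,d\vr+\int_\Sigma\beta U\Phi\,dA
=\begin{cases}\int_\Sigma\beta\Phi\,dA&\text{in case (i)},\\
\int_\Omega\varphi\Phi\,d\vr&\text{in case (ii)}.\end{cases}
\]
There is only one solution which is $O(1/|\vr|)$ at infinity. To see this, test
the difference of two solutions against itself, cut off at radius $\ell$; its
energy within that radius is $O(1/\ell)$. Thus the whole sequence converges,
and Eq.~(\ref{as}) gives, for almost every sample,
\begin{equation}
v(x_0)\longrightarrow
\begin{cases}\int_\Sigma\cG_\mu(\vr_0,\vp)\beta(\vp)\,dA&\text{in case (i)},\\
\int_\Omega\cG_\mu(\vr_0,\vr)\varphi(\vr)\,d\vr&\text{in case (ii)}.\end{cases}
\label{laplim}
\end{equation}
We may assume that this holds simultaneously for all rational $s\ge0$ and for a
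countable family of $\varphi\ge0$. We choose the family to contain cutoff
functions, and to be uniformly dense among the nonnegative functions supported
in each member of a compact exhaustion of $\Omega$.

It remains to return to the time domain. Define $\rho$ by its Laplace
transform,
\[
\hat\rho(\vr,s)=s^{\alpha-1}\cG_\mu(\vr_0,\vr)/D_\alpha^* .
\]
This is the heat kernel of the radiation problem, averaged over an inverse
$\alpha$-stable clock. Hence $\rho\ge0$, and $S(t)=\int_\Omega\rho\,d\vr$ is
continuous and nonincreasing. Green's identity gives
$\int_\Sigma\cG_\mu\beta\,dA=1-s\hat S(s)$. By Eqs.~(\ref{lap1}) and
(\ref{laplim}), and the continuity theorem for Laplace transforms
\cite{Feller}, we obtain $\Pw(\zeta>t)\to S(t)$ for every $t$. The case $s=0$
gives the same statement for $\Pw(\zeta=\infty)$ and $S(\infty)$. Monotonicity
then makes the convergence uniform in $t$.

For the density we introduce
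\[
I_b(t;\varphi)=\frac{b^2}{6}\int_0^t
\Ew[\gamma_{x(t')}\varphi(bx(t'));t'<\zeta]\,dt' .
\]
For $\varphi\ge0$ this is nondecreasing in $t$. By Eq.~(\ref{lap2}), its
Laplace--Stieltjes transform is $v(x_0)$ in case (ii). The continuity theorem
gives
\[
I_b(t;\varphi)\longrightarrow I(t;\varphi)=\frac{D_\alpha^*}{\Gamma(\alpha)}
\int_0^t(t-t')^{\alpha-1}\int_\Omega\rho(\vr,t')\varphi(\vr)\,d\vr\,dt' .
\]
By positivity and density this extends to any sequence $\varphi_b\to\varphi$
which converges uniformly with supports in a fixed compact subset of $\Omega$.
A function $f\in C_c^\infty(\Omega)$ vanishes on the zone for small $b$, and
Dynkin's formula gives
\[
\Ew[f(bx(t));t<\zeta]=f(bx_0)+I_b\big(t;6b^{-2}L[f(b\,\cdot)]\big)
\longrightarrow f(\vr_0)+I(t;\nabla^2f).
\]
The limit is $\int_\Omega\rho f\,d\vr$, as one checks by Laplace
transformation. Since the total masses converge too, the convergence extends to
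all bounded continuous $f$.

By its definition, $\rho$ is the solution of
\begin{equation}
\frac{\partial\rho}{\partial t}=\frac{\partial}{\partial t}\int_0^t
\frac{dt'}{\Gamma(\alpha)(t-t')^{1-\alpha}}
\Big[D_\alpha^*\nabla^2\rho(\vr,t')
-g_0^{1-\alpha}\theta(\vn)\lambda_\alpha\,\delta_\Sigma\,\rho(\vr,t')\Big]
\label{frd}
\end{equation}
with a reflecting surface and $\rho(\vr,0)=\delta(\vr-\vr_0)$. Here
$\delta_\Sigma$ is the surface delta function. Equivalently, the sink may be
replaced by the boundary condition
\begin{equation}
D_\alpha\,\partial_n\rho=\theta(\vn)\,\lambda_\alpha\,\rho\qquad\text{on }\Sigma .
\label{bc}
\end{equation}
We have proved the main result. {\it For almost every sample, as
$b=1/N\to0$,
\begin{equation}
\Ew[f(bx(t));t<\zeta]\longrightarrow\int_\Omega f(\vr)\rho(\vr,t)\,d\vr
\label{main}
\end{equation}
for every $t\ge0$ and every bounded continuous $f$. The survival probability
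converges uniformly in time.}

The bulk factor $g_0^{1-\alpha}$ agrees with the effective potential of
Ref.~\onlinecite{MM}. (The constant in Eq.~(6) of the arXiv version of
Ref.~\onlinecite{BC} contains $g_0^{\alpha}$ where the calculation above gives
$g_0^{\alpha-1}$. We have not used that constant.)

\section{Recombination probability}

Let $\kappa_b=\Pw(\zeta<\infty)$ be the recombination probability in one
sample. By Eq.~(\ref{laplim}) with $s=0$, it converges almost surely to
$\kappa(\vr_0)$, where
\begin{equation}
\nabla^2\kappa=0\ \text{ in }\Omega,\qquad
\partial_n\kappa=\beta\,(\kappa-1)\ \text{ on }\Sigma,\qquad
\kappa\to0\ \text{ at infinity}.
\label{kappa}
\end{equation}
The limit does not depend on the sample.

We now estimate $\theta$. The number $g(\vn,h)/6$ is the resistance from the
origin to infinity when every bond of the half-space is a unit resistor. The
half-space is contained in $\Zl^3$ and contains an octant with its corner at
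the origin. Rayleigh's monotonicity law gives $g_0\le g(\vn,h)\le g_1$, where
$g_1$ is the value at the corner of the octant. The walk in the octant is the
free walk folded by the reflections $z_i\to-1-z_i$. With the known values of
the free Green function \cite{Hughes} we find
\[
g_1=\sum_{z\in\{0,1\}^3}G_{\rm free}(0,z)\approx4.32 .
\]
Consequently
\begin{equation}
g_1^{\alpha-1}\le\theta(\vn)\le g_0^{\alpha-1}<1 .
\label{thetabounds}
\end{equation}
By the maximum principle, the solution of Eq.~(\ref{kappa}) increases with
$\beta$. For a sphere, comparison with constant values of $\beta$ gives
\begin{equation}
\frac{R/r_0}{1+g_1^{1-\alpha}\,4\pi RD_\alpha/k_\alpha}\ \le\ \kappa(\vr_0)\ \le\
\frac{R/r_0}{1+g_0^{1-\alpha}\,4\pi RD_\alpha/k_\alpha}\ <\ \kappa_{\rm CTRW}.
\label{sandwich}
\end{equation}
For $\alpha=1/2$, in the reaction-limited regime, the ratio
$\kappa/\kappa_{\rm CTRW}$ thus lies between $0.48$ and $0.82$. The reason is
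that a particle which returns to a trap does not get a fresh chance of finding
a deep one.

For a wide zone, Eq.~(\ref{local}) gives
$\theta=g_0^{\alpha-1}+O(w^{-1/2})$, uniformly in $\vn$. The upper bound in
Eq.~(\ref{sandwich}) is then attained as $w\to\infty$. In this limit
Eq.~(\ref{swt}) is recovered, provided that $D_\alpha$ is replaced by the true
diffusion constant $D_\alpha^*$ of the frozen medium.

For a thin zone no such replacement suffices, because $\theta$ is not constant.
Let $w\le1/\sqrt3$, which includes the width $w=1/2$ of
Ref.~\onlinecite{SWT}. For $\vn=(1,0,0)$ and $0<h\le w$ the half-space is
$z_1\ge0$. A single reflection gives $g=g_0+(g_0-1)\approx2.033$. For
$\vn=(1,1,1)/\sqrt3$ the half-space is $z_1+z_2+z_3\ge0$. Three bonds leave the
origin, and fifteen further bonds leave its three neighbors. These are disjoint
cutsets, so the Nash-Williams inequality gives $g\ge6(1/3+1/15)=12/5$. Hence
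\begin{equation}
\theta\big((1,1,1)/\sqrt3\big)\le(12/5)^{\alpha-1}
<(2g_0-1)^{\alpha-1}=\theta\big((1,0,0)\big).
\label{aniso}
\end{equation}
Since $\theta$ is continuous, it differs on parts of the surface of positive
area. A sphere with the same microscopic rate throughout its reaction zone thus
has a nonuniform macroscopic reactivity, although the diffusion around it is
isotropic.

\section{Fluctuations of the recombination probability}

In this section $s=0$, and $v$ and $u$ are those of case (i), so that
$\kappa_b=v(x_0)$. We show that the fluctuation of $\kappa_b$ is essentially a
sum of independent contributions from the traps in the zone. Put
\[
a_y=G_m(x_0,y)[1-u(y)],\qquad Q=\kappa_b-\sum_{y\in Z}a_y\xi_y .
\]
Both $G^y(x_0,y)$ and $a_y$ are $O(b)$ on $Z$. Let $Q^y$ be the value of $Q$
when $V_y$ is replaced by zero. By Eqs.~(\ref{rank2}) and (\ref{xis}),
\[
|Q-Q^y|\le C\xi_y\Big\{|G^y(x_0,y)-G_m(x_0,y)|+b\,|v^y(y)-u(y)|
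+b\,[g_y-G^y(y,y)]\Big\}.
\]
The expression in braces is independent of $\tau_y$. Each of its three terms
has mean square at most $Cb^2\delta$. For the third term this follows from
Eq.~(\ref{returns}). For the second it follows from Eqs.~(\ref{mean}) and
(\ref{var}), together with
$\E|v(y)-v^y(y)|^2\le CM^2\,\E\xi_y^2\le CM^2b$. For the first we apply the
same three estimates with $F=0$ and $J=\one_{\{x_0\}}$. In that case we may
take $M=Cb$, because $m$ vanishes outside $Z$.

The Efron--Stein inequality \cite{BLM} now gives
\[
\Var Q\le\sum_{y\in Z}\E(Q-Q^y)^2\le Cb^{-2}\cdot b\cdot b^2\delta=Cb\,\delta .
\]
Therefore
\begin{equation}
\kappa_b-\E\kappa_b=\sum_{y\in Z}a_y(\xi_y-m_y)
+O\big(b\sqrt{\ln(1/b)}\,\big)
\label{linear}
\end{equation}
in the root mean square sense. By Eq.~(\ref{moments}),
\[
\Var\xi_y=[1+o(1)]\,(1-\alpha)\,\frac{b\lambda_\alpha}{6wD_\alpha}\,
g_y^{\alpha-2}.
\]

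We still need the limit of $a_y$. For $y\in Z$ the function
$x\mapsto G_m(x,y)/b$ is bounded and lattice harmonic in a fixed macroscopic
ball around $\vr_0$. It is therefore Lipschitz in $bx$ near $\vr_0$, uniformly
in $y$ and $b$. Take $\varphi\ge0$ radial about $\vr_0$, with unit integral and
support of radius $\eta$. The solution in case (ii) then differs from
$G_m(x_0,y)/(6b)$ by $O(\eta)+o(1)$, uniformly on $Z$. Its continuum limit on
$\Sigma$ is $\cG_0(\vr_0,\vp)$, by the mean value property.

We apply Eqs.~(\ref{equi}) and (\ref{traceconv}) to this solution and to $u$,
and let $\eta\to0$. This shows that
$b^{-1}\sum_Za_y^2\Var\xi_y$ converges to
\begin{equation}
\sigma^2=6(1-\alpha)\frac{\lambda_\alpha}{D_\alpha}\int_\Sigma dA\,
\cG_0(\vr_0,\vp)^2\,[1-\kappa(\vp)]^2\,
\frac1w\int_0^wg(\vn(\vp),h)^{\alpha-2}\,dh .
\label{sigma}
\end{equation}
This number is positive. Indeed, Jensen's inequality gives
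$1-u\ge\exp(-Gm)\ge c$, so that $1-\kappa\ge c$ on $\Sigma$. Moreover
$\cG_0(\vr_0,\cdot)$ cannot vanish almost everywhere on $\Sigma$, because
$\int_\Sigma\cG_0\beta\,dA=\kappa(\vr_0)>0$.

The terms of the sum in Eq.~(\ref{linear}) are independent and bounded by $Cb$,
which is small compared with $b^{1/2}$. Lindeberg's theorem applies, and we
obtain
\begin{equation}
\Var\kappa_b\sim\sigma^2b,\qquad
\frac{\kappa_b-\E\kappa_b}{\sigma\sqrt b}\longrightarrow\mathcal{N}(0,1)
\quad\text{in distribution}.
\label{clt}
\end{equation}
By Eq.~(\ref{mean}), the centering $\E\kappa_b$ may be replaced by the
deterministic lattice value $u(x_0)$. The exponent $1/2$ has a simple meaning.
The zone contains of order $b^{-2}$ sites, but only of order $b^{-1}$ of them
are deep enough to make a reaction likely during one visit.

\section{Recombination probability at finite lattice spacing}

Two bounds hold for every $b$ and every distribution of the $\tau_x$. Again
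$s=0$. Removing a reactive site cannot increase the recombination probability,
so $v^y\le v$. Equations (\ref{rank2}) and (\ref{xis}) give
\[
\E q_y\ge m_y[1-\E v^y(y)]\ge m_y[1-\E v(y)] .
\]
Thus $(m-L)\E v\ge m$, and the maximum principle yields $\E v\ge u$.

For a bound in the other direction, fix the path of the walk without reaction,
and let $n_y$ be the number of releases from $y$. The particle survives along
this path with probability $\prod_{y\in Z}(1+V_y)^{-n_y}$. Jensen's inequality
gives
\[
\E\prod_{y\in Z}(1+V_y)^{-n_y}\ge\prod_{y\in Z}\big[\E(1+V_y)^{-1}\big]^{n_y}.
\]
The right-hand side is the survival probability when $\tau$ is drawn anew after
every release, that is, for the CTRW. This walk is described exactly by the
deterministic potential
\[
m_y'=\frac{\E[V_y/(1+V_y)]}{\E[1/(1+V_y)]}.
\]
We conclude that
\begin{equation}
G_mm\,(x_0)\ \le\ \E\kappa_b\ \le\ G_{m'}m'\,(x_0).
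\label{finite}
\end{equation}

Under the assumptions (\ref{tail}) and (\ref{scaling}), the lower bound is
exact up to $O(b\ln(1/b))$, by Eq.~(\ref{mean}). The potential $m'$ obeys
Eq.~(\ref{masym}) with $g_x$ replaced by $1$. The argument of Sec.~II\,D then
shows that the upper bound converges to the solution of Eq.~(\ref{kappa}) with
$\theta=1$, which for a sphere is Eq.~(\ref{swt}). The CTRW therefore never
underestimates the mean yield, and its overestimate persists in the continuum
limit. This does not conflict with the simulations of Ref.~\onlinecite{SWT}.
Their jumps are continuously distributed, so the particle does not return to a
previously occupied trap.

\section{Conclusions}

A fractional reaction-diffusion equation has been derived for a single sample
of a medium with frozen trap energies, without assuming that the waiting times
are renewed. The reaction term has the same memory kernel as the diffusion
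term, as Seki, Wojcik and Tachiya found for the CTRW. The coefficients are
different. The diffusion constant is multiplied by $g_0^{1-\alpha}$, and the
coefficient in the radiation boundary condition by $\theta(\vn)<1$. For a thin
zone this factor retains the orientation of the surface relative to the
lattice. The recombination probability is self-averaging, it is strictly
smaller than the CTRW prediction, and it fluctuates between samples according
to Eqs.~(\ref{sigma}) and (\ref{clt}).

The derivation covers nearest-neighbor hopping on the simple cubic lattice,
with no force between the reactants. The disorder has been eliminated with
explicit error bounds, but no rate has been obtained for the deterministic
passage from the lattice to the continuum. Transience of the walk is used
throughout, so one and two dimensions require a separate treatment.

\end{document}
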